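# Exact parallel kinetic Monte Carlo for Coulomb glasses at polylogarithmic cost per hop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a parallel branching algorithm that executes many kinetic Monte Carlo moves per round without changing the law of the dynamics. We apply it to hopping in a Coulomb glass of $N$ sites at temperature $T$, with no cutoff on the interaction or the hopping length. In equilibrium, we prove that the disorder-averaged work per executed hop and the parallel time per unit of physical time are both polylogarithmic in $N$ and $1/T$. For arbitrary initial states, site energies and applied fields, both bounds increase by at most a factor $1/T$.

## Introduction

Kinetic Monte Carlo (KMC) simulations of Coulomb glasses face three obstacles. Most proposed hops are rejected, each accepted hop changes all $N$ local energies, and the hops must be taken in their physical order. Ferrero, Kolton and Palassini [1] addressed the first two by parallelizing the mixed algorithm of Ref. [2]. Their parallel rejection (PR) method executes one hop per round, at a total cost of order $N+A^{-1}$, where $A$ is the acceptance rate.

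Later rejection-free methods for Coulomb systems also spend order $N$ operations per hop [3,4]. Hierarchical methods reduce the cost of a *trial* move to $O(\log N)$, either at fixed accuracy [5] or, empirically, without approximation [6], but remain sequential and pay for every rejection. Many moves can be resolved together by iterating on a tentative history. This was done for short-range models by synchronous relaxation [7], and for general single-site dynamics by Liu and Yin [8] (see also Ref. [9]). The bound of Ref. [8] uses as many processors as interacting pairs, here of order $N^2$, and depends on a Dobrushin norm, which is a worst case over configurations.

In this work we remove the three obstacles together. We call *work* the total number of operations and *depth* the number of parallel steps. For an equilibrium trajectory of duration $t$ containing $K$ hops on average, we obtain

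$$
\text{work}=\tilde O(N+K+t/N),\qquad \text{depth}=\tilde O(1+t), \tag{1}
$$

where $\tilde O$ hides powers of $\ln(N/T)$, and nothing that depends on $t$ or $A$. PR needs work of order at least $NK$ and depth at least $K$. We know of no earlier algorithm with the two bounds (1).

Besides the iteration just mentioned, we borrow thinning [10], the branching representation of self-exciting processes [11], their construction by Picard iteration [12], lazily refreshed rate bounds [13], and multipole interaction lists [14]. The new step is to generate all proposals of a time window from a branching process controlled by the soft dipoles actually present, and to prove that this also controls the iteration.

We first describe the algorithm for a general chain and then specialize it to the Coulomb glass. We next bound the number of soft dipoles, and finally derive the performance bounds. All results are analytical.

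## Parallel branching algorithm

Consider a continuous-time Markov chain with $N_b$ possible moves. Move $b$ adds a vector $\delta_b$ to the state $q$ and has rate $R_b(q)\in[0,1]$. We define the rates on all integer vectors, since tentative histories may be unphysical. Let $n$ be the current state, and write $n+S=n+\sum_{c\in S}\delta_c$ for a multiset $S$ of moves.

Suppose we have numbers $\lambda_b\in[0,e]$, kernels $\kappa_b(c),f(b,c)\in[0,1]$, and constants $X,C_0\ge1$ such that:

* **(A1)** $|R_b(q+\delta_c)-R_b(q)|\le f(b,c)$ for all $q$.
* **(A2)** $R_b(n+S)\le\lambda_b$ whenever $\sum_{c\in S}\kappa_b(c)<1$.
* **(A3)** $\sum_b\kappa_b(c)\le X$, and $\kappa_b(c)=f(b,c)$ if $\lambda_b>0$.
* **(A4)** $\sum_b\kappa_b(c)f(b,c')\le 2C_0Xf(c,c')$.

Thus $f$ is a worst-case influence, while $\kappa_b(c)$ measures how far move $c$ goes towards invalidating the present bound $\lambda_b$. No bound is assumed on $\sum_bf(b,c)$, which plays the role of a Dobrushin constant.

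Set $h=1/(8C_0X)$. Given a deadline $s_*$, one round consists of these steps:

1. Generate *seeds* on each move $b$ at Poisson rate $\lambda_b$. If none occurs before $s_*$, advance the time to $s_*$ and end the round. Otherwise let $s_1$ be the time of the first seed, and keep the seeds in the *window* $[s_1,\min(s_1+h,s_*)]$.

2. Let each seed on a move $c$ produce children on each move $b$ at rate $\kappa_b(c)$, from its own time to the end of the window. Children reproduce by the same rule, one generation at a time in parallel. Seeds and descendants are the *proposals* $\alpha=(s_\alpha,b_\alpha)$.

3. Give each proposal an independent uniform number $U_\alpha\in(0,1)$, and evaluate $\Lambda_{b_\alpha}(s_\alpha)$, where
$$\Lambda_b(s)=\lambda_b+\sum_{\alpha:\,s_\alpha<s}\kappa_b(b_\alpha).$$

4. Starting from $S_0=\emptyset$, perform parallel *sweeps*
$$S_{k+1}=\{\alpha:\ U_\alpha\Lambda_{b_\alpha}(s_\alpha)<R_{b_\alpha}(n+S_k^{<s_\alpha})\}$$
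until $S_{k+1}=S_k$. Here $S^{<s}$ denotes the moves of the proposals in $S$ earlier than $s$.

5. Execute all proposals in the final set at their times, and advance to the end of the window.

**Proposition 1.** *The executed moves follow the rates $R_b$ exactly. Conditionally on the first seed, let $\mu$ be the expected number of seeds and $Q$ the number of proposals. Then generation $g$ has expected size at most $\mu2^{-g}$, $\langle Q^2\rangle=O(\mu^2)$, and*

$$
\Pr(S_{k+1}\ne S_k)\le 13N_b\,e^{-k/3}\qquad(k\ge1). \tag{2}
$$

*Proof.* By (A3), each proposal has a Poisson number of children with mean at most $hX\le1/2$. Each family is dominated by a subcritical Galton–Watson tree, whose size has a bounded second moment. This gives the size estimates, including $\langle Q\rangle\le2\mu$.

*Exactness.* The proposals are a superposition of Poisson processes, each started by an earlier point, so their conditional intensity is $\Lambda_b(s)$. By (A2) and $R_b\le1$,

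$$R_b(n+S)\le\Lambda_b(s)$$

for every subset $S$ of the proposals preceding $s$. A proposal's membership in $S_{k+1}$ depends on $S_k$ only through earlier proposals. The sweeps therefore terminate, and their fixed point is the set obtained by treating the proposals in time order. In that order, accepted proposals have intensity $\Lambda_b\cdot R_b/\Lambda_b=R_b$, evaluated at the current state.

*Local number of proposals.* Fix a move $c'$ and put $Y_{c'}=\sum_\alpha f(b_\alpha,c')$. Let $\psi_g(c)$ be the logarithm of the expectation of $\exp[\frac12\sum f(b_\alpha,c')]$, where the sum covers generations $0,\dots,g$ of a family rooted on $c$, maximized over the root's time. We claim that $\psi_g(c)\le f(c,c')$. This holds for $g=0$. The exponential formula for Poisson processes, $e^x-1\le2x$ on $[0,1]$, and (A4) give the induction step:

$$
\psi_{g+1}(c)\le\tfrac12f(c,c')+h\sum_b\kappa_b(c)\big(e^{\psi_g(b)}-1\big)\le\big(\tfrac12+4C_0Xh\big)f(c,c')=f(c,c').
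$$

The first seed thus contributes a factor at most $e$ to $\langle e^{Y_{c'}/2}\rangle$. By (A3), the other seeds contribute at most

$$\exp\Big[2h\sum_b\lambda_bf(b,c')\Big]\le e^{2ehX}\le e .$$

Hence $Y=\max_{c'}Y_{c'}$ satisfies

$$
\Pr(Y>y)\le e^2N_b\,e^{-y/2}. \tag{3}
$$

*Convergence.* Call $b$ *awake* at time $s$ if $\lambda_b>0$ or $\sum_{s_\alpha<s}\kappa_b(b_\alpha)\ge1$. By (A2), a move that is not awake has rate zero in every tentative history. Define

$$Z(s)=\max_{c'}\sum_{b\text{ awake at }s}f(b,c').$$

This process is nondecreasing and depends only on proposals before $s$. By (A3) and (A4),

$$
Z(s)\le X+\max_{c'}\sum_\alpha\sum_b\kappa_b(b_\alpha)f(b,c')\le X(1+2C_0Y),
$$

so $hZ(s)\le\frac18+\frac14Y$.

Fix $\zeta>0$. Let $\Phi_k(s)$ be the expected number of proposals in the symmetric difference $S_{k+1}\triangle S_k$ with $s_\alpha\le s$ and $Z(s_\alpha)\le\zeta$. Then $\Phi_0\le2\mu$. For $k\ge1$ the first seed does not contribute, and later disagreements occur with conditional intensity

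$$\sum_b\big|R_b(n+S_k^{<s})-R_b(n+S_{k-1}^{<s})\big|\le Z(s)\,\big|(S_k\triangle S_{k-1})^{<s}\big|.$$

The inequality follows from (A1), changing one move at a time and summing over awake $b$. Since $Z$ is nondecreasing, $\Phi_k(s)\le\zeta\int_{s_1}^s\Phi_{k-1}(s')\,ds'$. Therefore $\Phi_k\le2\mu(\zeta h)^k/k!$.

Choosing $\zeta h=k/6$ gives $\Phi_k\le2\mu2^{-k}$. By Eq. (3), $Z$ exceeds $\zeta$ in the window with probability at most $e^{9/4}N_be^{-k/3}$. Adding these two bounds and using $\mu\le1+eN_b/8$ proves Eq. (2). ∎

## Hopping dynamics of the Coulomb glass

We place $N=L^D$ sites at distinct positions in $[0,L)^D$, with $L\ge2$ a power of two and at most $m$ sites per unit cell. The lattice has $m=1$, and uniformly random sites have $m=O(\ln N)$ with high probability. For $D=2$ we allow open boundaries or the torus with minimal-image distances used in Ref. [1]. For $D=3$ we take open boundaries.

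The model [15] has occupations $n_i\in\{0,1\}$, filling $\nu$, site energies $\phi_i$ and applied field $E$. In the units of Ref. [1], with $0<T\le1$, a hop $i\to j$ has rate

$$
\Gamma_{ij}=\theta_{ij}\,g_{ij}\,a(\Delta H_{ij}),\qquad g_{ij}=e^{-2r_{ij}/\xi},\qquad a(x)=\min(1,e^{-x/T}),
$$

$$
\Delta H_{ij}=\epsilon_j-\epsilon_i-\frac1{r_{ij}}-E\Delta x_{ij},\qquad \epsilon_i=\phi_i+\sum_jV_{ij}(n_j-\nu).
$$

Here $V_{ij}=1/r_{ij}$ and $V_{ii}=0$. The factor $\theta_{ij}$ is one if $n_i=1$ and $n_j=0$, in which case the hop is *allowed*, and zero otherwise. Setting $g_{ij}=0$ for $r_{ij}>L/2$, as in Ref. [1], changes nothing below.

We count operations on a shared-memory parallel machine with unit-cost real arithmetic, elementary functions and uniform random numbers. From now on $\tilde O$ hides a polynomial in $m$, $1+\xi$ and $\ln(N/T)$ that depends only on $D$. The letter $C$ denotes constants depending only on $D$. Put

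$$
\gamma=N^{-4},\qquad r_0=1+\tfrac{\xi}{2}\ln(1/\gamma),\qquad\Theta=T\ln(1/\gamma),\qquad\eta=\frac{\gamma T}{2N}.
$$

A *bond* is an ordered pair $b=(i,j)$ with $r_{ij}\le r_0$, and its location is that of its origin $i$. Each site is the origin of at most $z=\tilde O(1)$ bonds.

### Splitting the rates

**Lemma 1.** *In work $\tilde O(N)$ and depth $\tilde O(1)$ one can construct matrices $F,G$ with $|(FG)_{ij}-V_{ij}|\le\eta$, such that each row of $F$ and each column of $G$ has $\tilde O(1)$ nonzero entries.*

*Proof.* Include the identity among the rows of $G$. For a given $i$, use these rows to treat exactly the $O(m)$ sites at sup-distance less than one.

Divide the other sites into shells of sup-distance in $[\rho,2\rho)$, with $\rho=1,2,4,\dots$. Each shell is a disjoint union of $O(1)$ axis-parallel rectangles, on each of which the nearest periodic image is fixed. On a shell, $x=1-r^2/(4D\rho^2)$ lies in $[0,1-1/(4D)]$, and

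$$
\frac1r=\frac1{2\sqrt D\,\rho}\sum_{l\ge0}\binom{2l}{l}\Big(\frac x4\Big)^l .
$$

Keeping $O(\ln(1/\eta))$ terms gives error at most $\eta$. On each rectangle, the result is a polynomial of degree $O(\ln(1/\eta))$ in the coordinates of site $j$.

Rank the sites along each axis, and call *canonical* a set of sites specified by a dyadic interval of ranks on every axis. The sites in a rectangle split into $O(\ln^DN)$ canonical sets, and each site belongs to $O(\ln^DN)$ such sets. Give $G$ a row for each nonempty canonical set and each monomial up to the required degree, holding the values of that monomial on that set. Row $i$ of $F$ holds the polynomial coefficients. The construction needs only sorting and $\tilde O(1)$ independent operations per site. ∎

Let $\Delta\tilde H_b(q)$ be the energy change obtained by replacing $V$ with $FG$ in the local energies. For any integer vector $q$, define

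$$
R_b(q)=\theta_b(q)\,g_b\max\{0,\ a(\Delta\tilde H_b(q))-\gamma\}.
$$

Set $R_{ij}=0$ for pairs that are not bonds. On physical configurations $|\Delta\tilde H_b-\Delta H_b|\le\gamma T$, and $g_{ij}\le\gamma$ for non-bonds. Since $a$ has Lipschitz constant $1/T$,

$$
0\le\Gamma_{ij}-R_{ij}\le2\gamma\qquad\text{for all }i\ne j. \tag{4}
$$

The difference is simulated by an independent *rare clock* of rate $2\gamma N(N-1)$. At each ring we choose an ordered pair uniformly and execute its hop with probability $(\Gamma_{ij}-R_{ij})/(2\gamma)$, computed by direct summation. Thus neither $r_0$ nor Lemma 1 introduces any error.

### Influence of one hop on another

Let the origins of bonds $b=(i,j)$ and $c=(i',j')$ be at distance $d\ge4r_0$. The bonds share no site. The hop $c$ changes $\Delta\tilde H_b$ by $V_{jj'}-V_{ji'}-V_{ij'}+V_{ii'}$, up to an error $4\eta\le Cd^{-D}$.

For $D=2$, the triangle inequality bounds this combination by $8r_0/d^2$, also on the torus. For $D=3$ it is a mixed second difference of $1/r$, whose Hessian has norm $2/r^3$, so it is at most $16r_0^2/d^3$. We can therefore choose $J=Cr_0^D$ such that $J/(1+d)^D$ bounds the change for $d\ge4r_0$ and is at least one for $d<4r_0$.

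Divide space into dyadic *boxes*, of side $2^\ell$ at level $\ell$, and put $\ell_*=\log_2L$. Two boxes of the same level *touch* if their closures meet, periodically on the torus. For unit cells $x,y$, let $\ell(x,y)$ be the smallest $\ell\ge0$ such that their boxes of level $\ell+1$ touch. Any two points of these cells have a distance $d$ with $2^{\ell(x,y)}\le1+d\le C2^{\ell(x,y)}$. Hence $w(x,y)=J2^{-D\ell(x,y)}$ satisfies

$$
J(1+d)^{-D}\le w\le CJ(1+d)^{-D}. \tag{5}
$$

For fixed $y$, the cells $x$ with $\ell(x,y)=\ell$ form at most $6^D$ boxes of level $\ell$, determined by the level-$\ell$ box containing $y$. Taken over $\ell=0,\dots,\ell_*-1$, these boxes partition space and form the *list* of $y$. On a listed box $B$, the function $w(\cdot,y)$ is a constant $w_B$.

We apply $w$ to bonds through their cells. It has two properties:

* **(W1)** If $w(b,c)<1$, the hop $c$ leaves $\theta_b$ unchanged and shifts $\Delta\tilde H_b$ by at most $w(b,c)$.
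* **(W2)** $\min\{w(b,c),w(b,c')\}\le C_0\,w(c,c')$, for a constant $C_0\ge1$ depending only on $D$.

The second follows from Eq. (5), since $b$ is at least half as far from one of $c,c'$ as they are from each other.

### Rate bounds

To *refresh* a bond means to record $u_b=\Delta\tilde H_b$, or $u_b=+\infty$ if its hop is not allowed. Its *tolerance* $\tau_b$ is the largest of $T,2T,4T,\dots$ not exceeding $\max\{T,\min(1,u_b-\Theta)\}$. Bonds far above the thermal scale thus tolerate large energy shifts. We set

$$
\lambda_b=\begin{cases}e\,g_b\,a(u_b),&u_b<\Theta+T,\\0,&\text{otherwise,}\end{cases}
$$

$$
\kappa_b(c)=\min\Big\{1,\frac{2w(b,c)}{\tau_b}\Big\},\qquad f(b,c)=\min\Big\{1,\frac{2w(b,c)}T\Big\}.
$$

Let $X=\max\{1,\max_y\sum_b\kappa_b(y)\}$, where $y$ runs over cells. At the start of every round we will maintain

$$
\sum_{c\text{ executed since the last refresh of }b}w(b,c)<\tau_b/2. \tag{6}
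$$

**Lemma 2.** *Under Eq. (6), conditions (A1)–(A4) hold. Moreover,*

$$
\sum_{c\in S}\kappa_b(c)<1\quad\Longrightarrow\quad e^{-2}\lambda_b-\gamma\le R_b(n+S)\le\lambda_b. \tag{7}
$$

*Proof.* Condition (A1) follows from (W1) when $w<1$, and from $f=1$ otherwise. Condition (A3) holds because $\lambda_b>0$ implies $\tau_b=T$.

Under the hypothesis of Eq. (7), the hops in $S$ and those executed since the refresh have total weight below $\tau_b\le1$. So $\theta_b$ is unchanged and $\Delta\tilde H_b$ has moved by less than $\tau_b$. If $u_b<\Theta+T$, then $a$ has changed by at most a factor $e$, which gives Eq. (7). Otherwise the hop is still forbidden, or $\Delta\tilde H_b>u_b-\tau_b\ge\Theta$. In both cases $R_b=0$. This proves Eq. (7), and with it (A2).

For (A4) we show that

$$
\kappa_b(c)f(b,c')\le C_0f(c,c')\,[\kappa_b(c)+\kappa_b(c')]. \tag{8}
$$

If $w(b,c')\le w(b,c)$, then (W2) gives $f(b,c')\le C_0f(c,c')$. In the opposite case, note that the ratio $f/\kappa_b$ is a nonincreasing function of $w$, because $\tau_b\ge T$. Thus $\kappa_b(c)f(b,c')\le f(b,c)\kappa_b(c')$, and now (W2) gives $f(b,c)\le C_0f(c,c')$. Summing Eq. (8) over $b$ proves (A4). ∎

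The full algorithm keeps a counter for each pair $(B,\tau)$ of a box and a tolerance. It starts by refreshing all bonds and zeroing the counters, and then repeats these steps:

1. Run one round of the branching algorithm, with $s_*$ the next ring of the rare clock or the final time, whichever is earlier.
2. Update the occupations, the stored *moments* $G(n-\nu)$ and the dipole moment.
3. For each executed hop, each box $B$ on its list and each $\tau$, add $w_B$ to counter $(B,\tau)$.
4. Every counter that has reached $\tau/(2\ell_*)$ *fires*. It is reset, and all bonds in $B$ that had tolerance $\tau$ during this round are refreshed.
5. If a ring has been reached, process it, recompute the moments, refresh all bonds and zero all counters.

Each hop since the last refresh of $b$ has added $w(b,c)$ to the $\tau_b$-counter of one of the $\ell_*$ boxes containing $b$. None of these counters has fired since that refresh, so Eq. (6) holds.

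Using the ring time as a deadline is equivalent to generating a full window and discarding its part after the ring. Proposition 1 and Eq. (4) then show that each hop occurs with conditional intensity $R_{ij}+(\Gamma_{ij}-R_{ij})=\Gamma_{ij}$. The trajectory, including the hop times, has exactly the required law.

## Results for the density of soft dipoles

Let $\Delta_b(n)$ be $\Delta H_b(n)$ clipped to $[T,1]$ if the hop is allowed, and one otherwise. With $d_{by}$ the distance from bond $b$ to the center of cell $y$, define

$$
\chi(n)=1+\max_y\sum_b\min\Big\{1,\frac1{\Delta_b(n)\,(1+d_{by})^D}\Big\}.
$$

This weighted count of soft dipoles depends on the configuration and not on the history of the algorithm.

**Lemma 3.** *At the start of each round, $X=\tilde O(\chi(n))$.*

*Proof.* By Eq. (5) it suffices to show that $\Delta_b(n)\le[4+\ln(1/\gamma)]\tau_b$. This is clear if $\tau_b>1/2$. Otherwise the definition of $\tau_b$ gives $u_b<\Theta+2\tau_b$. By Eq. (6), the hop is still allowed and $\Delta H_b(n)\le u_b+\tau_b/2+\gamma T$. The claim follows from $T\le\tau_b$. ∎

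**Theorem 1.** *(a) Every configuration has $\chi=\tilde O(1/T)$.*

*(b) Let $E=0$, let the $\phi_i$ be independent and uniform on $[-W,W]$, and draw $n$ from the Gibbs distribution at temperature $T$ with a fixed number of electrons. There is a nonrandom $\chi_0=\tilde O(1+1/W)$ such that $\Pr(\chi>\chi_0)\le N^{-4}$.*

*Proof.* Part (a) follows from $\Delta_b\ge T$ and $\sum_b(1+d_{by})^{-D}=\tilde O(1)$.

For (b), put $\Theta'=T\ln(2N^6)$. Executing hop $b$ maps the configurations in which it is allowed and $\Delta H_b\le-\Theta'$ injectively to configurations whose weight is at least $e^{\Theta'/T}$ times larger. Hence, except with probability $N^{-4}/2$, every allowed bond has $\Delta H_b>-\Theta'$.

We next average over disorder, in the spirit of Wegner's estimate [16]. Fix $k$ bonds with no common sites and an interval $I$. We claim that

$$
\Pr(\text{all }k\text{ hops are allowed and have }\Delta H\in I)\le\big(|I|/2W\big)^k. \tag{9}
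$$

For fixed $\phi$, the Gibbs probability of this event is at most its probability conditioned on all $k$ hops being allowed. That conditioning fixes the $2k$ occupations, so the conditional distribution does not depend on the energies $\phi_i$ of those sites. For each configuration, the $k$ energy changes are the $k$ target-site energies plus terms independent of them. Integrating over the target-site energies gives Eq. (9).

Now consider triples consisting of a cell $y$, a radius $\rho=2,4,\dots\le CL$, and an energy $\Delta=2T,4T,\dots<2$. There are $N'=\tilde O(N)$ of them. For one triple, let $v=\tilde O(\rho^D)$ be the number of bonds with $1+d_{by}<\rho$, and take

$$
k=\big\lceil e\,v(\Delta+\Theta')/W+\log_2(2N^4N')\big\rceil .
$$

By Eq. (9), the probability that $k$ disjoint bonds among these are allowed and have $-\Theta'<\Delta H\le\Delta$ is at most

$$
\binom vk\Big(\frac{\Delta+\Theta'}{2W}\Big)^k\le2^{-k}\le\frac1{2N^4N'} .
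$$

A bond meets at most $4z$ bonds, so any $4zk$ bonds include $k$ disjoint ones. Thus, with probability at least $1-N^{-4}$, every triple has fewer than

$$4zk=\tilde O(1+\Delta\rho^D/W)$$

allowed bonds with $1+d_{by}<\rho$ and $\Delta H_b\le\Delta$. Here we used $\Theta'=\tilde O(\Delta)$.

In the sum defining $\chi$, bonds with $\Delta_b=1$ contribute $\tilde O(1)$. Group the others by $\rho/2\le1+d_{by}<\rho$ and $\Delta/2\le\Delta_b<\Delta$. Each of the $\tilde O(1)$ groups contributes at most

$$
\tilde O(1+\Delta\rho^D/W)\,\min\{1,\,2^{D+1}/(\Delta\rho^D)\}=\tilde O(1+1/W). \qquad ∎
$$

## Algorithm performance

**Theorem 2.** *Fix the sites, $\phi$, $E$, $T$ and the law of the initial configuration. Let $K$ be the expected number of hops in $[0,t]$. For any $\chi_0\ge1$, let $p$ be the expected fraction of this interval during which $\chi>\chi_0$. The algorithm, which does not need to know $\chi_0$, produces the exact trajectory with*

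$$
\langle\text{work}\rangle=\tilde O\big(N+\chi_0K+t/N+pN^3t\big),\qquad
\langle\text{depth}\rangle=\tilde O\big(1+\chi_0t+pN^2t\big).
$$

*Proof.* Exactness was shown above. Initialization and each ring cost work $\tilde O(N)$ and depth $\tilde O(1)$. The expected number of rings is at most $2t/N^2$, so these costs fit the bounds. In what follows we condition on the ring times.

*Data structures.* Order the bonds so that every box is a contiguous range. On this order, keep a balanced tree of sums of $\lambda_b$ and of bond counts for each tolerance. In $\tilde O(1)$ operations the tree selects a bond with probability proportional to $\lambda_b$, or counts or selects the bonds of tolerance $\tau$ in a box $B$. Denote their number by $N_{B,\tau}$.

A child is sampled by choosing $B$ on its parent's list and a tolerance $\tau$, with weight $N_{B,\tau}\min(1,2w_B/\tau)$, and then choosing uniformly among those bonds. Poisson processes are generated from exponential spacings in batches of doubling size.

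To maintain $X$, attach to each box the sum of these weights over the listed boxes of its own level. Then $\max_y\sum_b\kappa_b(y)$ is the largest total along a root-to-leaf path in the tree of boxes, and is stored by bottom-up maximization. Refreshing a bond alters $\tilde O(1)$ entries in these structures. Batches of refreshes are processed level by level in polylogarithmic depth.

In a sweep, each proposal in $S_k$ writes $\tilde O(1)$ time-stamped increments of moments, and every proposal requests $\tilde O(1)$ moments at its own time (Lemma 1). Sorting by moment and time, followed by a segmented prefix sum, answers all requests. The occupations are among the moments, so this gives all the rates. The values of $\Lambda$ are found in the same way, with each proposal writing to the boxes on its list and querying those that contain it.

*Cost of a window.* Let $I_1$ and $I_2$ count generations and sweeps. Excluding refreshes, a window takes depth $\tilde O((I_1+I_2)\ln^C(2+Q))$, and work at most $Q$ times this bound. Since $N_b\le N^2$, Proposition 1 shows that $I_1$, $I_2$ and $\ln(2+Q)$ have exponential tails beyond $O(\ln N)$. It also gives $\langle Q^2\rangle=O(\mu^2)$. By Hölder's inequality, the conditional expected work is $\tilde O(\mu)$ and the conditional expected depth is $\tilde O(1)$.

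*Number of seeds.* At time $s$, let $S(s)$ contain the hops executed earlier in the current round. By Eq. (7) and $\lambda_b\le e$,

$$
\lambda_b\le e^2\big[R_b(n(s^-))+\gamma\big]+e\sum_{c\in S(s)}\kappa_b(c).
$$

Summing over bonds, the seed intensity satisfies

$$
\sum_b\lambda_b\le e^2\sum_bR_b(n(s^-))+e^2\gamma N^2+eX|S(s)| .
$$

The last term is nonzero only within a window, and $eXh<1$. Its integral over a round is thus at most the number of hops executed in that round. Integrating over $[0,t]$ and averaging gives

$$
\langle\text{number of seeds}\rangle\le(e^2+1)K+e^2t/N^2 .
$$

The left side equals the expected sum of $\mu$ over all windows. Apart from refreshes, all windows together therefore cost work $\tilde O(K+t/N^2)$.

*Refreshes.* Call a round *good* if it starts with $\chi\le\chi_0$, and *bad* otherwise. A counter $(B,\tau)$ that fires refreshes $N_{B,\tau}$ bonds, and by the definition of $X$,

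$$N_{B,\tau}\min(1,2w_B/\tau)\le X .$$

At least $\max\{1,\tau/(2\ell_*w_B)\}$ hops have contributed to this counter since its last reset. Charging $\ell_*X$ to each of them therefore covers the refreshed bonds. Each hop contributes to $\tilde O(1)$ counters, and is charged at most once by each. By Lemma 3, refreshes in good rounds cost $\tilde O(\chi_0K)$ in expectation.

A bad round spends at most $\tilde O(N)$ on refreshes. Until its first seed the configuration is unchanged, and seeds arrive at rate at most $eN^2$. The expected number of bad rounds containing a seed is thus at most $eN^2pt$. This completes the work bound.

*Number of rounds.* A good round that does not end at its deadline advances the time by at least $h$, where $1/h=\tilde O(\chi_0)$. There are $\tilde O(\chi_0t)$ such rounds. Bad rounds with a seed were counted above. Every remaining round ends at a ring or at time $t$. Each round has conditional expected depth $\tilde O(1)$, which proves the depth bound. ∎

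**Corollary.** *(a) For every $\phi$, $E$ and initial configuration, the expected work is $\tilde O(N+K/T+t/N)$ and the expected depth is $\tilde O(1+t/T)$.*

*(b) For an initial state as in Theorem 1(b), with fixed $W>0$ and all expectations also taken over disorder, Eq. (1) holds for every $t$.*

*Proof.* For (a), use Theorem 1(a) and $p=0$. For (b), the dynamics at $E=0$ obeys detailed balance, so the Gibbs distribution is stationary. Theorem 1(b) then bounds the disorder average of $p$ by $N^{-4}$. The bounds of Theorem 2 are linear in $p$ and $K$, and can be averaged. ∎

Any algorithm that reads the sites and lists the hops needs work of order $N+K$. The equilibrium work is therefore optimal up to the hidden factors whenever the total hop rate $K/t$ exceeds $1/N$. By Brent's scheduling principle [17], $M$ threads complete the simulation in expected time

$$\tilde O\big((N+K)/M+1+t\big).$$

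The speedup is thus linear in $M$, up to the same factors, until $M$ reaches the total hop rate.

With $M=N$ threads this time is $\tilde O(1+t)$, since $K=\tilde O(Nt)$, whereas PR takes at least $K$ steps with any number of threads. For $t\ge1$ the gain is $K/t$, up to the hidden factors. If $A\propto T$, as measured in Ref. [1], this gain is proportional to $NT$.

## Conclusions

Hopping in a Coulomb glass can be simulated exactly with many hops per round, and with a cost per hop that does not involve the acceptance rate. The controlling quantity is the soft-dipole count $\chi$, which is at most $\tilde O(1/T)$ always and polylogarithmic with high probability in equilibrium.

For the quenches and driven steady states studied in Ref. [1], we have proved only the bound with the factor $1/T$. Theorem 2 removes that factor over any time interval in which $\chi$ stays polylogarithmic. The constant density of dipole states reported there suggests that this happens in the steady state, but we have no proof.

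The bounds are asymptotic, assume real-number arithmetic, and contain large powers of logarithms. We have not implemented the algorithm and make no claim about the size at which it would overtake a GPU code. The depth also remains linear in physical time, so the rapidly growing relaxation time still limits the accessible temperatures.
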